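\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title{Non-orthogonal irreducible modules of special linear groups in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
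\maketitle

\begin{abstract}
In characteristic $2$, every nontrivial self-dual irreducible module $L(\lambda)$ of a simple algebraic group is symplectic, and it is an old problem to decide which of these modules carry an invariant quadratic form. Korhonen proposed two possible answers. He asked whether such a form exists whenever $\lambda$ is restricted and is a sum of two nonzero self-dual dominant weights; this would have completed the classification for classical groups. He also asked whether such a form exists whenever all unipotent elements have fixed point spaces of even dimension.

We show that both questions have a negative answer. For any positive integers $r<s$ whose sum is a power of $2$, we prove that the $\SL_n$-module $L(\omega_r+\omega_s+\omega_{n-s}+\omega_{n-r})$ has no nonzero invariant quadratic form when $n$ lies in one of $s-r$ explicit residue classes modulo $4(r+s)$. This gives counterexamples to the first question in almost every rank. We also prove that the $\SL_9$-module $L(\omega_1+\omega_3+\omega_6+\omega_8)$ has no such form, although every element of the group has a fixed point space of even dimension on it. Both results remain true for the finite groups $\SL_n(2^f)$.
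\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $2$, and let $L(\lambda)$ be a nontrivial self-dual irreducible module of a simple algebraic group over $K$.

By a lemma of Fong \cite{Fong}, the image of the group lies in $\Sp(L(\lambda))$. To locate this image among the maximal subgroups of the classical groups, as described by Seitz \cite{Seitz}, one has to know whether it also lies in an orthogonal group. In other characteristics the corresponding question is settled by a parity condition on $\lambda$. In characteristic $2$ it has resisted solution.

\begin{prob}\label{prob:main}
For which $\lambda$ is $L(\lambda)$ orthogonal, that is, when does it have a nonzero invariant quadratic form?
\end{prob}

The following is known.
\begin{itemize}
\item If $L(\lambda)$ is not orthogonal, then its first cohomology group is nonzero. This and related criteria were developed by Sin and Willems \cite{SW} and by Gow and Willems \cite{GW}. The latter paper treats the composition factors of adjoint modules.
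\item Garibaldi and Nakano \cite{GN} reduced the problem to evaluating a quadratic form on the radical of the Weyl module $V(\lambda)$.
\item Call a nonzero self-dual dominant weight \emph{indecomposable} if it is not a sum of two such weights. For groups of classical type, Korhonen \cite{Kor} solved the problem for all indecomposable $\lambda$. In particular, put $\mu_r=\omega_r+\omega_{n-r}$ for $\SL_n$, where $1\le r<n/2$. Then $L(\mu_d)$ fails to be orthogonal exactly when $d$ is a power of $2$ and $n+1\equiv 3d+t \pmod{4d}$ for some $0\le t<d$.
\end{itemize}

By Steinberg's tensor product theorem it is enough to consider $2$-restricted weights. Korhonen observed that all known non-orthogonal restricted modules have indecomposable highest weight, and he posed two questions \cite[Sections 7.4 and 7.5]{Kor}.

\begin{prob}\label{prob:sum}
Suppose that $\lambda$ is $2$-restricted and is a sum of two nonzero self-dual dominant weights. Must $L(\lambda)$ be orthogonal?
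\end{prob}

\begin{prob}\label{prob:unip}
Suppose that every unipotent element has a fixed point space of even dimension on $L(\lambda)$. Must $L(\lambda)$ be orthogonal?
\end{prob}

A positive answer to Problem \ref{prob:sum} would have solved Problem \ref{prob:main}, apart from eight modules for groups of type $E$. The hypothesis of Problem \ref{prob:unip} is necessary for orthogonality, so a positive answer there would have given a criterion in terms of single elements.

The purpose of this paper is to show that the answer to both questions is no. We prove the following.
\begin{itemize}
\item Let $1\le r<s$, and suppose that $d=r+s$ is a power of $2$. If $n+1\equiv 3d+t\pmod{4d}$ with $0\le t<s-r$, then the $\SL_n$-module $L(\mu_r+\mu_s)$ is not orthogonal (Theorem \ref{thm:family}).
\item The $\SL_9$-module $L(\mu_1+\mu_3)$ is not orthogonal, but every element of $\SL_9$ has a fixed point space of even dimension on it (Theorem \ref{thm:nine}).
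\end{itemize}

Thus the failure in Problem \ref{prob:sum} is not sporadic. A positive answer would allow at most $\log_2 n$ nontrivial self-dual restricted irreducible $\SL_n$-modules that are not orthogonal. In fact there are at least $(n+1)/6$ of them for infinitely many $n$, and there are counterexamples for a set of $n$ of density one (Corollary \ref{cor:count}). We do not obtain a classification, and Problem \ref{prob:main} itself remains open.

Our method is to realize $L(\lambda)$ as a subquotient of $\End(U)$, where $U=L(\omega_r+\omega_s)$. The invariant quadratic form on the Weyl module then becomes the second coefficient of the characteristic polynomial. In \cite{Kor} the module $U$ is an exterior power, and the vector that obstructs orthogonality is the identity map of $U$, or of its analogue for the subgroup $\SL_{n-t}$. We start from that vector and extend it to an endomorphism of a complex. The extension is given by divided powers of an element resembling the classical $r$-matrix. We never need the composition factors of $V(\lambda)$, and no computer calculations are used.

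\section*{Notation and terminology}

Throughout, $V$ is a vector space over $K$ with basis $v_1,\ldots,v_n$, and $G=\GL(V)$, $\g=\mathfrak{gl}(V)$. Scalars act trivially on the modules in our theorems, so nothing changes if $G$ is replaced by $\SL(V)$. Modules are finite-dimensional and rational. General facts about them can be found in \cite{Jantzen}.

\begin{itemize}
\item Weights are written $\kappa=\sum\kappa_i\varepsilon_i$, and $\omega_r=\varepsilon_1+\cdots+\varepsilon_r$. For $0\le r<n/2$ we put $\mu_r=\sum_{i=1}^r(\varepsilon_i-\varepsilon_{n+1-i})$.
\item $L(\kappa)$, $V(\kappa)$ and $H^0(\kappa)$ are the irreducible, Weyl and induced modules of highest weight $\kappa$.
\item If $\sum\kappa_i=0$, the \emph{degree} of $\kappa$ is the sum of its positive coordinates. If scalars act trivially on a module, its degree is the largest degree of its weights. The degree of $L(\kappa)$ is that of $\kappa$.
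\item For an endomorphism $x$, write $\det(1+\tau x)=\sum_k\sigma_k(x)\tau^k$. We put $Q=\sigma_2$ and $\langle x,y\rangle=\tr(xy)$.
\item $N^g$ is the fixed point space of an element $g$ on a module $N$.
\end{itemize}

\section{Quadratic forms and fixed points}

For any $G$-module $U$, the function $Q$ is an invariant quadratic form on $\End(U)$. In characteristic $2$ we have
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(x+y)&=Q(x)+Q(y)+\langle x,y\rangle+\tr(x)\tr(y),\\
Q(x\otimes y)&=Q(x)\tr(y)^2+\tr(x)^2Q(y).
\end{aligned}
\end{equation}
We use the criterion of \cite{GN} in the following form.

\begin{lemma}\label{lem:criterion}
Let $\lambda\ne0$ be a self-dual dominant weight, and let $W\subseteq\End(U)$ be a submodule which is a quotient of $V(\lambda)$. If $Q$ is not identically zero on some proper submodule of $W$, then $L(\lambda)$ is not orthogonal.
\end{lemma}

\begin{proof}
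The invariant bilinear forms on $V(\lambda)$ form a space of dimension one. An invariant quadratic form with zero polarization is the square of an invariant linear form, and so it is zero. Hence every invariant quadratic form on $V(\lambda)$ is a multiple of the pullback of $Q$. This pullback does not vanish on the maximal submodule, so no nonzero multiple of it comes from $L(\lambda)$.
\end{proof}

Let $M$ be a quadratic space with non-degenerate polarization, and let $\SO(M)$ be the identity component of its isometry group. The Dickson invariant of an isometry $g$ is the rank of $g-1$ modulo $2$ \cite[Chapter 11]{Taylor}. Therefore $\dim M^g$ is even for every $g\in\SO(M)$.

\begin{lemma}\label{lem:parity}
Suppose that $g\in\SO(M)$ fixes a nonsingular vector $\gamma$, and put $L=\gamma^\perp/K\gamma$. Then $\dim L^g$ is even if and only if $g$ fixes a vector outside $\gamma^\perp$.
\end{lemma}

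\begin{proof}
Let $v\in\gamma^\perp$ and $gv=v+c\gamma$. Evaluating the quadratic form on both sides gives $c=0$. Hence $\dim L^g=\dim(M^g\cap\gamma^\perp)-1$, and the claim follows since $\dim M^g$ is even.
\end{proof}

\section{Representations $L(\mu_r+\mu_s)$ with $r+s$ a power of two}\label{sec:family}

This section is devoted to the following theorem. The case $r=0$ is due to Korhonen, and it is the starting point of the proof.

\begin{theorem}\label{thm:family}
Let $0\le r<s$, and suppose that $d=r+s\ge2$ is a power of $2$. If
\[
n+1\equiv 3d+t \pmod{4d},\qquad 0\le t<s-r,
\]
then $L(\mu_r+\mu_s)$ is not orthogonal.
\end{theorem}

For $r\ge1$ the weight $\mu_r+\mu_s$ satisfies the hypothesis of Problem \ref{prob:sum}.

\begin{example}
The module $L(\mu_1+\mu_3)$ is not orthogonal if $n\equiv11,12\pmod{16}$.
\end{example}

\begin{example}
If $n\equiv23,24\pmod{32}$, then none of $L(\mu_1+\mu_7)$, $L(\mu_2+\mu_6)$ and $L(\mu_3+\mu_5)$ is orthogonal.
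\end{example}

The proof has three steps. For $0\le m\le r$ we write down an endomorphism $x_m$ of $\wedge^mV\otimes\wedge^{d-m}V$. We then correct $x_m$ to an element of a Weyl module, without changing the map that it induces on $L(\omega_m+\omega_{d-m})$. Finally we compute $Q$ on this induced map, by comparing consecutive values of $m$.

We keep the hypotheses of the theorem and put $n'=n-t$. Thus $n'$ is odd and $n'-d\equiv2d-1\pmod{4d}$.

\subsection{Representation theory}

Put $T_m=\wedge^mV\otimes\wedge^{d-m}V$. In characteristic $2$ the algebra $\wedge V\otimes\wedge V$ is commutative, with generators $a_i=v_i\otimes1$ and $b_i=1\otimes v_i$ of square zero. Let
\[
E^{(k)}:T_m\to T_{m-k},\qquad F^{(k)}:T_m\to T_{m+k}
\]
be the coefficients of $\tau^k$ in the substitutions $a_i\mapsto a_i+\tau b_i$ and $b_i\mapsto b_i+\tau a_i$, respectively. These $G$-homomorphisms are the divided power operators for an action of $\SL_2$. Write $E=E^{(1)}$ and $F=F^{(1)}$, and note that $F^2=0$.

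We use the presentation of Schur functors due to Akin, Buchsbaum and Weyman \cite[Theorem II.2.16]{ABW}. For $c_1\ge c_2\ge\cdots$, it states that $H^0(\sum\omega_{c_i})$ is the quotient of $\bigotimes_i\wedge^{c_i}V$ by the images of the maps $F^{(k)}$, $k\ge1$, applied to all pairs of adjacent factors. Here $F^{(k)}$ moves $k$ vectors from the $i$th factor to the $(i+1)$st. Dually, $V(\sum\omega_{c_i})$ is the intersection of the kernels of the corresponding maps $E^{(k)}$. In particular, for $m\le r$,
\[
\Delta_m=\bigcap_{k\ge1}\ker E^{(k)}\subseteq T_m
\qquad\text{and}\qquad
\nabla_m=T_m\Big/\sum_{k\ge1}F^{(k)}T_{m-k}
\]
are the Weyl module and the induced module of highest weight $\omega_m+\omega_{d-m}$. The image of $\Delta_m$ in $\nabla_m$ is the irreducible module of this highest weight.

\begin{lemma}\label{lem:two}
Let $1\le m\le r$ and $\overline T_m=T_m/\sum_{k\ge2}F^{(k)}T_{m-k}$. Then
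\begin{enumerate}[\normalfont(i)]
\item $F$ induces an exact sequence $0\to\nabla_{m-1}\to\overline T_m\to\nabla_m\to0$;
\item $F\Delta_{m-1}\subseteq\Delta_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $T_m$ by the submodules $P_k=\sum_{i\ge k}F^{(i)}T_{m-i}$. Then $F^{(k)}$ induces a surjection $\nabla_{m-k}\to P_k/P_{k+1}$. Pieri's rule gives $\dim T_m=\sum_k\dim\nabla_{m-k}$, so all these maps are isomorphisms. This proves (i).

For $v\in\Delta_{m-1}$, the commutation rules for $\SL_2$ give $EFv=(d-2m+2)v=0$ and $E^{(k)}Fv=0$ for $k\ge2$. This proves (ii).
\end{proof}

Adjoin dual variables $a_i^*,b_i^*$ of square zero, to obtain the commutative $G$-algebra
\[
S=\wedge(V\oplus V\oplus V^*\oplus V^*).
\]
We identify $\Hom(T_m,T_{m'})$ with a subspace of $S$, by letting the monomial $a_Ib_Ja^*_{I'}b^*_{J'}$ be the matrix unit that sends $a_{I'}b_{J'}$ to $a_Ib_J$. Composition with $E^{(k)}$ or $F^{(k)}$ on the left is given by the substitutions above. Composition with $F^{(k)}$ on the right is the coefficient of $\tau^k$ in the transposed substitution $a_i^*\mapsto a_i^*+\tau b_i^*$.

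The \emph{contractions} $C^{(k)}$ are the $G$-endomorphisms of $S$ defined by
\[
C(\tau)=\sum_k\tau^kC^{(k)}=\prod_{i=1}^n\Big(1+\tau\frac{\partial}{\partial b_i}\frac{\partial}{\partial b_i^*}\Big).
\]
Put $\lambda_m=\mu_m+\mu_{d-m}$. This is a weight of degree $d$.

\begin{lemma}\label{lem:four}
For $0\le m\le r$ we have
\[
V(\lambda_m)=\{y\in\End(T_m): E^{(k)}y=0,\ yF^{(k)}=0,\ C^{(k)}(y)=0\text{ for all }k\ge1\}.
\]
In particular $V(\lambda_m)\subseteq\Hom(\nabla_m,\Delta_m)$.
\end{lemma}

\begin{proof}
We have
\[
\End(T_m)\otimes{\det}^2\cong\wedge^{n-m}V\otimes\wedge^{n-d+m}V\otimes\wedge^{d-m}V\otimes\wedge^mV,
\]
and the four exponents are decreasing. The maps attached to the three adjacent pairs of factors are $y\mapsto yF^{(k)}$, $y\mapsto C^{(k)}(y)$ and $y\mapsto E^{(k)}y$, in that order. Now apply the description of Weyl modules recalled above.
\end{proof}

\subsection{Construction of the endomorphisms $x_m$}

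We first recall the divided powers in an exterior algebra. Let $\mathfrak m$ be the ideal of $S$ generated by the variables. Every element of $\mathfrak m$ has square zero. For $f=\sum c_ww\in\mathfrak m^2$, written in terms of monomials $w$, put $\exp f=\prod(1+c_ww)$. Then
\begin{equation}\label{eq:exp}
\exp(f+f')=\exp f\,\exp f',\qquad \exp(yy')=1+yy'\quad(y,y'\in\mathfrak m).
\end{equation}
For the second identity, take first $y$ to be a monomial and use $y^2=0$; then expand a general $y$ and use $y'^2=0$. The identities \eqref{eq:exp} characterize $\exp$. Hence $\exp$ commutes with linear substitutions, also after extension of scalars. Define $f^{(k)}$ by $\exp(\tau f)=\sum\tau^kf^{(k)}$. Then $ff^{(k)}=(k+1)f^{(k+1)}$.

With all indices running from $1$ to $n'$, put
\[
\beta=\sum_ib_ib_i^*,\qquad
\rho=\sum_{i<l}(a_ib_l+a_lb_i)a_i^*b_l^*+\sum_{i\text{ even}}a_ib_ia_i^*b_i^*,
\]
and define
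\[
x_m=\rho^{(m)}\beta^{(d-2m)}\in\End(T_m)\qquad(0\le m\le r).
\]
Thus $x_0$ is the projection of $\wedge^dV$ onto $\wedge^d\langle v_1,\ldots,v_{n'}\rangle$. It is the vector used in \cite[Section 5]{Kor}. The next lemma uses no assumption on $n'$.

\begin{lemma}\label{lem:chain}
For $1\le m\le r$ we have
\[
E^{(k)}x_m=0\ \ (k\ge1),\qquad x_mF=Fx_{m-1},\qquad x_mF^{(k)}=0\ \ (k\ge2).
\]
\end{lemma}

\begin{proof}
The substitution $a_i\mapsto a_i+\tau b_i$ fixes $\rho$ and $\beta$. This gives the first claim.

Put $\beta'=\sum a_ib_i^*$. The substitution $b_i\mapsto b_i+\tau a_i$ fixes $\rho$ and sends $\beta$ to $\beta+\tau\beta'$. Hence
\[
Fx_{m-1}=\rho^{(m-1)}\beta'\beta^{(d-2m+1)}.
\]
The substitution $a_i^*\mapsto a_i^*+\tau b_i^*$ fixes $\beta$ and sends $\rho$ to
\[
\rho+\tau\sum_{i<l}(a_ib_l+a_lb_i)b_i^*b_l^*=\rho+\tau\beta'\beta.
\]
By \eqref{eq:exp}, it sends $x_m$ to $x_m+\tau\rho^{(m-1)}\beta'\beta\,\beta^{(d-2m)}$. Since $d-2m$ is even, $\beta\,\beta^{(d-2m)}=\beta^{(d-2m+1)}$. The other two claims follow.
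\end{proof}

\begin{lemma}\label{lem:contract}
For $0\le m\le r$ and $k\ge1$ we have $C^{(k)}(\rho^{(m)})=0$ and $C^{(k)}(x_m)=0$.
\end{lemma}

\begin{proof}
For an $n'\times n'$ matrix $N$ over a commutative $K$-algebra, put
\[
\wedge(N)=\prod_{i,l}(1+N_{il}b_ib_l^*)=\sum_{|J|=|J'|}\det(N_{J,J'})\,b_Jb^*_{J'}.
\]
This is the map induced by $N$ on the exterior algebra. We have the Gaussian formula
\begin{equation}\label{eq:gauss}
C(\tau)\big({\wedge}(N)\big)=\det(1+\tau N)\cdot{\wedge}\big(N(1+\tau N)^{-1}\big).
\end{equation}
Indeed, for diagonal $N$ both sides equal $\prod_i(1+\tau N_{ii}+N_{ii}b_ib_i^*)$. Their coefficients in $\tau$ are polynomial in $N$ and equivariant under conjugation. So \eqref{eq:gauss} is a polynomial identity.

Write $\rho=\sum R_{il}b_ib_l^*$. The matrix $R$ is upper triangular, with
\[
R_{il}=a_la_i^*\ \ (i<l),\qquad R_{11}=0,\qquad R_{2j,2j}=R_{2j+1,2j+1}=\sum_{i\le2j}a_ia_i^*.
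\]
Since $n'$ is odd and all entries have square zero, $\det(1+\tau R)=1$. Also $R^2=0$. For the diagonal entries this is clear, and for $i<l$ we have
\[
(R^2)_{il}=a_la_i^*\Big(R_{ii}+R_{ll}+\sum_{i<j<l}a_ja_j^*\Big)=0,
\]
because the bracket is a linear combination of $a_ia_i^*$ and $a_la_l^*$.

Let $\xi$ be a scalar variable and take $N=\xi+R$. Then $\wedge(N)=\exp(\xi\beta+\rho)$, and
\[
\det(1+\tau N)=(1+\tau\xi)^{n'},\qquad
N(1+\tau N)^{-1}=\frac{\xi}{1+\tau\xi}+\frac{R}{(1+\tau\xi)^2}.
\]
The part of \eqref{eq:gauss} of degree $m$ in the $a_i$ therefore reads
\[
\sum_j\xi^j\,C(\tau)\big(\rho^{(m)}\beta^{(j)}\big)=\sum_j\xi^j(1+\tau\xi)^{n'-2m-j}\rho^{(m)}\beta^{(j)}.
\]
Setting $\xi=0$ gives the first claim. The coefficient of $\xi^{d-2m}\tau^k$ gives
\[
C^{(k)}(x_m)=\binom{n'-d+k}{k}\rho^{(m)}\beta^{(d-2m-k)},
\]
where the right side is zero for $k>d-2m$. We have $n'-d\equiv-1\pmod{2d}$. So for $1\le k\le d$, Lucas' theorem shows that the binomial coefficient is congruent to $\binom{k-1}{k}=0$.
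\end{proof}

Let $\Omega=\sum_{i=1}^nb_ib_i^*$. All $\Omega^{(k)}$ are $G$-invariant. Since $\Omega+\beta$ is a sum of $t$ monomials,
\begin{equation}\label{eq:low}
x_m=\sum_{i=0}^t\Omega^{(d-2m-i)}\,\rho^{(m)}(\Omega+\beta)^{(i)}.
\end{equation}
Here $d-2m-i\ge s-r-t\ge1$. In particular, $x_m$ generates a $G$-module of degree at most $2m+t<d$.

\subsection{Construction of a vector in $V(\lambda_r)$}

The only condition in Lemma \ref{lem:four} that $x_m$ may violate is $x_mF=0$. We now correct this.

\begin{lemma}\label{lem:lift}
For $1\le m\le r$ there is a linear map $\varphi_m:T_m\to T_{m-1}$ such that $y_m=x_m+F\varphi_m$ lies in $V(\lambda_m)$.
\end{lemma}

\begin{proof}
Put $y_0=x_0$. It lies in $V(\lambda_0)$ by Lemmas \ref{lem:four} and \ref{lem:contract}. Suppose that $y_{m-1}$ has been found. By Lemma \ref{lem:two}(i), the $G$-homomorphism
\[
\Hom(\overline T_m,\Delta_{m-1})\to\Hom(\nabla_{m-1},\Delta_{m-1}),\qquad\varphi\mapsto\varphi F,
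\]
is surjective. Lift a highest weight vector of $V(\lambda_{m-1})$ to a vector of the same weight, and let $P$ be the submodule generated by the lift. Then $P$ maps onto $V(\lambda_{m-1})$. Choose $\varphi_m\in P$ with $\varphi_mF=y_{m-1}$.

We check the conditions of Lemma \ref{lem:four} for $y_m$. By Lemmas \ref{lem:two}(ii) and \ref{lem:chain}, its image lies in $\Delta_m$. Both $x_m$ and $\varphi_m$ factor through $\overline T_m$, so $y_mF^{(k)}=0$ for $k\ge2$. Since $F^2=0$,
\[
y_mF=F(x_{m-1}+y_{m-1})=0.
\]
Finally, for $k\ge1$ the map $\varphi\mapsto C^{(k)}(F\varphi)$ is a $G$-homomorphism from $P$ to a module of degree less than $d$. It vanishes, as $P$ is generated by a vector whose weight has degree $d$. By Lemma \ref{lem:contract} we get $C^{(k)}(y_m)=0$.
\end{proof}

\subsection{Computation of the quadratic form}

\begin{lemma}\label{lem:charpoly}
For $1\le m\le r$ we have $\tr(x_m)=Q(x_m)=0$ on $T_m$.
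\end{lemma}

\begin{proof}
Write $x_m=\sum_iw_i\otimes z_i$, where the $w_i$ form the monomial basis of $\End(\wedge^mV)$ and $z_i\in\End(\wedge^{d-m}V)$. By Lemma \ref{lem:contract}, each $z_i$ is killed by all $C^{(k)}$ with $k\ge1$. In particular $\tr z_i=0$, and so $\tr x_m=0$.

By \eqref{eq:low}, each $z_i$ is a sum of multiples of elements $\Omega^{(k)}$ with $k\ge1$. One sees on monomials that multiplication by $\Omega^{(k)}$ is adjoint to $C^{(k)}$ for the trace form. Therefore $\langle z_i,z_j\rangle=0$ for all $i,j$, and \eqref{eq:Q} gives
\[
Q(x_m)=\sum_i\tr(w_i)^2Q(z_i)=Q\Big(\sum_i\tr(w_i)z_i\Big).
\]
The last argument is $\beta^{(d-2m)}$ times the $m$-fold contraction of $\rho^{(m)}$ in the variables $a_i,a_i^*$. Now $\rho$ is fixed by the automorphism
\[
a_i\leftrightarrow b_{n'+1-i},\qquad a_i^*\leftrightarrow b^*_{n'+1-i}\qquad(i\le n'),
\]
which interchanges the two kinds of contraction. So this contraction vanishes by the first claim of Lemma \ref{lem:contract}.
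\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Lemma \ref{lem:chain}, $x_m$ induces endomorphisms of $\overline T_m$ and $\nabla_m$. Let $\chi_m(\tau)$ be the determinant of $1+\tau x_m$ on $\nabla_m$. The map $x_m$ kills the kernel of $T_m\to\overline T_m$, and it acts as $x_{m-1}$ on the submodule $\nabla_{m-1}$ of $\overline T_m$. Hence Lemma \ref{lem:charpoly} gives
\[
\chi_m(\tau)\chi_{m-1}(\tau)\equiv1\pmod{\tau^3}\qquad(1\le m\le r).
\]
The projection $x_0$ has rank $\binom{n'}{d}$. As $n'-d\equiv2d-1\pmod{4d}$, the binary addition of $d$ and $n'-d$ has exactly one carry. By Kummer's theorem the rank is $2$ modulo $4$. Thus $\chi_0\equiv1+\tau^2$, and by induction
\begin{equation}\label{eq:chi}
\chi_r(\tau)\equiv1+\tau^2\pmod{\tau^3}.
\end{equation}

Let $U=L(\omega_r+\omega_s)\subseteq\nabla_r$. Consider the endomorphisms of $T_r$ that have image in $\Delta_r$ and preserve the kernel of $T_r\to\nabla_r$. They form a $G$-module containing $x_r$ and $V(\lambda_r)$. Each such $y$ induces an endomorphism of $\nabla_r$ with image in $U$, and hence an element $\bar y\in\End(U)$. The map $y\mapsto\bar y$ is a $G$-homomorphism. Let $W$ be the image of $V(\lambda_r)$.

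By Lemma \ref{lem:lift} we have $\bar x_r=\bar y_r\in W$. Since $x_r$ acts as zero on $\nabla_r/U$, equation \eqref{eq:chi} gives $Q(\bar x_r)=1$. In particular $W\neq0$, so $W$ has degree $d$. By \eqref{eq:low}, the submodule generated by $\bar x_r$ has smaller degree, so it is proper. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\section{The representation $L(\mu_1+\mu_3)$ for $\SL_9$}\label{sec:nine}

In this section $n=9$ and $\lambda=\mu_1+\mu_3$. This case is not covered by Theorem \ref{thm:family}. We prove the following, which answers Problem \ref{prob:unip}.

\begin{theorem}\label{thm:nine}
The $\SL_9$-module $L(\lambda)=L(\omega_1+\omega_3+\omega_6+\omega_8)$ is not orthogonal, but $\dim L(\lambda)^g$ is even for every $g\in\SL_9$.
\end{theorem}

Put $U=L(\omega_1+\omega_3)$ and $H=\End(U)$. Let $W\subseteq H$ be the submodule generated by a vector of the highest weight $\lambda$. It is a quotient of $V(\lambda)$. We will determine the part of $W^\perp$ that lies in the principal block. From it we construct an orthogonal module $M$ with composition factors $K$, $L(\lambda)$, $K$. We then use Lemma \ref{lem:parity} and go through the unipotent classes.

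\subsection{Representation theory}

Use the notation of Section \ref{sec:family} with $d=4$ and $n'=9$. Then $U=\ker E/\im F$ is the homology of
\begin{equation}\label{eq:complex}
\wedge^4V\xrightarrow{\ F\ }T_1=V\otimes\wedge^3V\xrightarrow{\ E\ }\wedge^4V.
\end{equation}
Its weights are the $2\varepsilon_i+\varepsilon_j+\varepsilon_k$, with multiplicity one, and the $\sum_{i\in I}\varepsilon_i$ with $|I|=4$, with multiplicity two. Let $U_I$ denote the latter weight spaces, and let $p_I\in H$ be the projection onto $U_I$.

The composite $\wedge^4V\to\wedge^2(\wedge^2V)\to\wedge^4V$ of the natural maps is multiplication by $3$. Comparing characters, we get $\wedge^2(\wedge^2V)\cong U\oplus\wedge^4V$. Hence for $V=V'\oplus V''$, the components of $U$ of bidegrees $(3,1)$ and $(2,2)$ are
\begin{equation}\label{eq:branch}
U_{(3,1)}\cong D(V')\otimes V'',\qquad U_{(2,2)}\cong\wedge^2(V'\otimes V'').
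\end{equation}
Here $D(V')$ is defined by $V'\otimes\wedge^2V'=D(V')\oplus\wedge^3V'$. It is irreducible of highest weight $\omega_1+\omega_2$ when $\dim V'\ge2$.

We will apply the linkage principle \cite[II.6--7]{Jantzen} to $\GL_m$ for $m=7$ and $m=9$. A module $N$ on which scalars act trivially has a natural decomposition
\[
N=N^\circ\oplus N^\bullet,
\]
where $N^\circ$ collects the composition factors $L(\kappa)$ with $\kappa$ linked to $0$. This condition means that exactly $(m-1)/2$ of the numbers $\kappa_i+m-i$ are odd. It is preserved by duality, so the two summands are orthogonal for every invariant bilinear form. For $m=9$, the weight $\lambda$ is linked to $0$ and $\mu_1+\mu_2$ is not. In particular $W\subseteq H^\circ$.

For odd $m$ we have $\mathfrak{gl}_m=K\oplus\mathfrak{sl}_m$ and $\mathfrak{sl}_m=L(\mu_1)=H^0(\mu_1)$, and $\mu_1$ is not linked to $0$. Consequently:
\begin{equation}\label{eq:degone}
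\begin{gathered}
\text{if $N$ has degree at most $1$, then the group acts trivially on $N^\circ$,}\\
\text{and $N$ has no cohomology in positive degrees.}
\end{gathered}
\end{equation}

\subsection{The orthogonal complement of $W$}

Let $X=(X_{ij})$ be a generic matrix. Let $\A\subseteq H$ be the span of the coefficients of the monomials of degree at most $2$ in the action of $1+X$ on $U$. Thus $\A$ is the image of a $G$-homomorphism
\begin{equation}\label{eq:dist}
K\oplus\g\oplus\Gamma^2\g\to H,
\end{equation}
where $\Gamma^2\g\subseteq\g\otimes\g$ is the space of symmetric tensors. Write $e_{ij}$ for the matrix units of $\g$ and $h_i=e_{ii}$, and use the same symbols for their actions on modules. The zero weight space of $\A$ is spanned by
\begin{equation}\label{eq:zero}
1,\quad h_i,\quad\tbinom{h_i}{2},\quad h_ih_j,\quad e_{ij}e_{ji}\qquad(i\ne j).
\end{equation}
Each of these is scalar or nilpotent on the two-dimensional space $U_I$. Hence $p_I\in\A^\perp$.

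The endomorphism $x_1$ of $T_1=V\otimes\wedge^3V$ is given by the tensor
\[
\mathbf r=\sum_{i<l}(h_i\otimes h_l+e_{li}\otimes e_{il})+\sum_{i\text{ even}}h_i\otimes h_i.
\]
By Lemma \ref{lem:chain}, $Ex_1=0$ and $x_1F=F$. So $x_1$ induces an element $x\in H$.

Let $I=\{i_1<i_2<i_3<i_4\}$. The corresponding weight space of $T_1$ has the basis $w_k=a_{i_k}b_{I\setminus\{i_k\}}$, and
\[
x_1w_1=w_1+w_2+w_3+w_4,\qquad x_1w_2=x_1w_3=w_3+w_4,\qquad x_1w_4=0.
\]
Hence $x$ has eigenvalues $0$ and $1$ on $U_I$. So $\langle p_I,x\rangle=1$ and $x\notin\A$.

\begin{lemma}\label{lem:invariant}
The class of $x$ in $H/\A$ is $G$-invariant.
\end{lemma}

\begin{proof}
View $\mathbf r$ as an endomorphism of $V\otimes V$, and let $\mathbf s$ be the flip. Then $(1+\mathbf s)\mathbf r=0$ and $\mathbf r(1+\mathbf s)=1+\mathbf s$. So for $g\in G$, the element $\mathbf r'=g\mathbf rg^{-1}-\mathbf r$ satisfies $\mathbf s\mathbf r'=\mathbf r'=\mathbf r'\mathbf s$. Thus $\mathbf r'$ lies in $\Gamma^2\g$ and induces zero on $\wedge^2V$. As a functional on quadratic polynomials in $X$, it therefore kills all $2\times2$ minors.

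The quadratic part of the action of $1+X$ on $T_1$ is $X\otimes X$, plus a term which is linear in these minors. Hence the image of $\mathbf r'$ under \eqref{eq:dist} is $gxg^{-1}-x$.
\end{proof}

\begin{prop}\label{prop:perp}
We have $(W^\perp)^\circ=(\A\oplus Kx)^\circ$.
\end{prop}

\begin{proof}
Let $H_{\le m}$ be the largest submodule of $H$ of degree at most $m$. Since $W$ is generated by a vector whose weight has degree $4$, we have $\A\oplus Kx\subseteq H_{\le2}\subseteq W^\perp$.

Let $V'$ and $V''$ be spanned by the first four and the last five basis vectors. All weight spaces of $H$ for dominant weights of degree $4$ lie in $\Hom(U_{(0,4)},U_{(4,0)})$. This is an irreducible $\GL(V')\times\GL(V'')$-module containing the weight $\lambda$, so it lies in $W$. Thus $W$ contains all weight spaces of degree $4$, and $W^\perp\subseteq H_{\le3}$.

Now let $m\in\{2,3\}$. Split the basis into consecutive parts, giving $V=V_1\oplus V_2\oplus V_3$ with dimensions $m$, $9-2m$, $m$. Let $U_{(a,b,c)}$ be the corresponding components of $U$. For a module $N$ of degree at most $m$, let $N^{\mathrm{top}}$ be its component of multidegree $(m,0,-m)$. This is an exact functor of $N$, and $N^{\mathrm{top}}$ contains the weight spaces for all dominant weights of degree $m$. For reasons of degree, $N^{\mathrm{top}}$ is fixed by $\GL(V_2)$ and by the block upper unitriangular matrices. We claim that restriction gives an injection
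\begin{equation}\label{eq:top}
H_{\le m}^{\mathrm{top}}\hookrightarrow\Hom_{\GL(V_2)}\big(U_{(0,4-m,m)},\,U_{(m,4-m,0)}\big).
\end{equation}

To prove this, note that if a weight $\kappa$ of $U$ has $\kappa_i=0$, then the divided power $e_{ij}^{(\kappa_j)}$ acts on its weight space as the transposition $(i\,j)$. Note also that $\dim V_2\ge4-m$. Let $0\ne y\in H^{\mathrm{top}}_{\le m}$. Then $y$ is nonzero on some $U_{(a,b,c)}$, and necessarily $c\ge m$. This component is generated from $U_{(0,a+b,c)}$ by divided powers that move coordinates from $V_2$ to $V_1$, and these commute with $y$. So $yv\ne0$ for some $v\in U_{(0,a+b,c)}$.

Take a nonzero weight component of $yv$. There is a product $\partial$ of divided powers that moves all its $V_3$-coordinates to unused coordinates of $V_2$. Then $y\partial v=\partial yv\ne0$ and $\partial v\in U_{(0,4-m,m)}$. This proves \eqref{eq:top}.

For $m=3$, the right side of \eqref{eq:top} is $\Hom(D(V_3),D(V_1))$ by \eqref{eq:branch}. This is irreducible for $\GL(V_1)\times\GL(V_3)$, with highest weight $\mu_1+\mu_2$. So the only possible composition factor of degree $3$ in $H_{\le3}$ is $L(\mu_1+\mu_2)$, and this weight is not linked to $0$. Hence $(W^\perp)^\circ=H_{\le2}^\circ$.

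For $m=2$, both modules on the right side of \eqref{eq:top} restrict to $\GL(V_2)$ as
\[
\wedge^2V_2\oplus\wedge^2V_2\oplus(V_2\otimes V_2).
\]
So the right side has dimension $4+2+2+2=10$. The space $(\Gamma^2\g)^{\mathrm{top}}=\Gamma^2\Hom(V_3,V_1)$ also has dimension $10$. It acts faithfully on $U$, because by \eqref{eq:branch} its action includes the natural maps $V_3\otimes V_3\to V_1\otimes V_1$. It follows that $H_{\le2}/\A$ and the kernel of \eqref{eq:dist} both have degree at most $1$. By \eqref{eq:degone}, and since $H^G=K\subseteq\A$, we obtain
\[
(H_{\le2}/\A)^\circ=(H_{\le2}/\A)^G\hookrightarrow\HH^1(G,\A)\cong\HH^1(G,\Gamma^2\g).
\]

Consider the exact sequence $0\to\Gamma^2\g\to\g\otimes\g\to\wedge^2\g\to0$. The middle term has a good filtration \cite[II.4.21]{Jantzen}, so $\HH^1(G,\Gamma^2\g)$ is a quotient of $(\wedge^2\g)^G$. Now $\wedge^2\g=\mathfrak{sl}_9\oplus\wedge^2\mathfrak{sl}_9$, and by Schur's lemma its invariants have dimension at most one. Thus $\dim(H_{\le2}/\A)^\circ\le1$. By Lemma \ref{lem:invariant}, the class of $x$ spans this space.
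\end{proof}

\subsection{Computation of the quadratic form}

Put $\pi_i=h_i+\binom{h_i}{2}\in\A$. This is the projection onto the weight spaces of $U$ with $\kappa_i\ne0$. Define
\[
p=1+\sum_i\pi_i=\sum_Ip_I,\qquad z=x+\sum_{i\text{ even}}\pi_i.
\]

\begin{lemma}\label{lem:compute}
\begin{enumerate}[\normalfont(i)]
\item The elements $p$ and $z$ lie in $\A^\perp$.
\item The form $Q$ vanishes on $\A\cap\A^\perp$.
\item We have $Q(z)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in H$, let $\Theta(y)$ be the trace of $y(1+X)$ on $U$, taken modulo terms of degree at least $3$ in $X$. Then $y\in\A^\perp$ if and only if $\Theta(y)=0$. In \eqref{eq:complex} the module $\wedge^4V$ occurs twice, so for the elements \eqref{eq:zero} we may compute the trace on $V\otimes\wedge^3V$.

Write $\sigma_k=\sigma_k(X)$ and $f_i=X_{ii}+\sigma_1$. The formula $\sigma_k(1+X)=\sum_j\binom{9-j}{k-j}\sigma_j$ gives
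\[
\sigma_1(1+X)=1+\sigma_1,\qquad\sigma_3(1+X)=\sigma_2+\sigma_3,\qquad\sigma_4(1+X)=\sigma_2+\sigma_4.
\]
For $Y\in\g$, differentiate the middle identity in the direction $Y(1+X)$. Modulo terms of degree $3$ this yields
\begin{equation}\label{eq:wedge}
\tr_{\wedge^3V}\big(Y(1+X)\big)\equiv\tr(YX)+\tr(Y)(\sigma_1+\sigma_2).
\end{equation}

Put $c_{ij}=e_{ij}e_{ji}+h_ih_j+h_j$. On $V\otimes\wedge^3V$, the element $\binom{h_i}{2}$ acts as $h_i\otimes h_i$, and $c_{ij}+h_i+h_j$ acts as
\[
h_i\otimes h_j+h_j\otimes h_i+e_{ij}\otimes e_{ji}+e_{ji}\otimes e_{ij}.
\]
From \eqref{eq:wedge} we therefore obtain
\begin{equation}\label{eq:table}
\Theta(1)=\sigma_2,\quad\Theta(h_i)=(1+\sigma_1)f_i,\quad\Theta(\pi_i)=f_i^2+\sigma_2,\quad\Theta(c_{ij})=0.
\end{equation}

(i) We have $\sum f_i=0$, so \eqref{eq:table} gives $\Theta(p)=0$. By \eqref{eq:wedge}, the trace of $x_1(1+X)$ on $T_1$ is congruent to
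\[
\sum_{i<l}\big((1+X_{ii})(f_l+\sigma_2)+X_{il}X_{li}\big)+\sum_{i\text{ even}}(1+X_{ii})(f_i+\sigma_2)
=\sigma_2+\sum_{i\text{ even}}X_{ii}^2.
\]
The map $x_1$ is the identity on $\im F$ and zero on $T_1/\ker E$. So we must subtract $\sigma_4(1+X)$, which leaves
\[
\Theta(x)=\sum_{i\text{ even}}X_{ii}^2=\sum_{i\text{ even}}\Theta(\pi_i).
\]
Hence $\Theta(z)=0$.

(ii) On $\A\cap\A^\perp$ the form $Q$ is the square of an invariant linear form. So it is enough to consider vectors of weight zero. We show that these are spanned by $p$ and the $c_{ij}$.

Let $y$ be such a vector. After subtracting multiples of the $c_{ij}$, we may write
\[
y=c+\sum\alpha_ih_i+\sum\alpha'_i\pi_i+\sum_{i<j}\eta_{ij}h_ih_j.
\]
The element $h_ih_j$ acts as $h_i\otimes h_j+h_j\otimes h_i+1\otimes h_ih_j$. For $k\ne l$, the first two terms together contribute nothing to the coefficient of $X_{kl}X_{lk}$ in $\Theta(h_ih_j)$. The third contributes the number of $3$-subsets containing $\{i,j,k,l\}$. This number is odd exactly when $\{i,j\}$ meets $\{k,l\}$.

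Put $\eta_{ji}=\eta_{ij}$ and $\eta_k=\sum_{j\ne k}\eta_{kj}$. From $\Theta(y)=0$ and \eqref{eq:table} we see that $\eta_{kl}+\eta_k+\eta_l$ is independent of $k$ and $l$. On $U$ we have $\sum h_i=4$, and therefore
\[
\sum_{k<l}(\eta_k+\eta_l)h_kh_l=\sum_k\eta_kh_k,\qquad\sum_{k<l}h_kh_l=\sum_k\tbinom{h_k}{2}.
\]
So we may assume that all $\eta_{ij}$ are zero. The only linear relation among the $f_i$ is $\sum f_i=0$. The linear terms of $\Theta(y)$ now show that the $\alpha_i$ are equal, whence $\sum\alpha_ih_i=0$. The quadratic terms show that the $\alpha_i'$ are all equal to $c$. Thus $y=cp$.

The projection $p$ has rank $252$, so $Q(p)=\binom{252}{2}=0$. The element $c_{ij}$ is the identity on the weight spaces with $\kappa_i+\kappa_j=1$. It has square zero on those with $\kappa_i=\kappa_j=1$, and it vanishes on all others. By \eqref{eq:branch}, its eigenvalue $1$ has multiplicity $2\dim D(K^7)=224$. So $Q(c_{ij})=\binom{224}{2}=0$.

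(iii) On each of the $126$ spaces $U_I$, the element $z$ has eigenvalues $0$ and $1$. Let $i<j<k$, and consider the three weights with support $\{i,j,k\}$ in which $i$, $j$, $k$, respectively, is doubled. There $x$ acts as $i+1$, $j$, $k+1$, and $z-x$ acts as $i+j+k+1$. So $z$ acts as
\begin{equation}\label{eq:triple}
j+k,\qquad i+k+1,\qquad i+j.
\end{equation}
These three scalars have sum $1$. All three equal $1$ if the parities of $i,j,k$ alternate, and otherwise exactly one does. Counting by the middle element, the number of alternating triples among the $84$ triples is $4+3+6+4+6+3+4=30$. Hence $z$ is a projection of rank $126+84+60=270$, and $Q(z)=\binom{270}{2}=1$.
\end{proof}

\begin{prop}\label{prop:M}
Let $M=(\A^\perp)^\circ/(\A\cap\A^\perp)^\circ$, and let $y\mapsto[y]$ be the natural $G$-homomorphism $\A^\perp\to M$. Put $\gamma=[z]$.
\begin{enumerate}[\normalfont(i)]
\item $Q$ induces an invariant quadratic form on $M$ with non-degenerate polarization.
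\item The vector $\gamma$ is $G$-fixed and nonsingular, and $\langle[y],\gamma\rangle=\langle y,z\rangle$ for all $y\in\A^\perp$.
\item $\gamma^\perp/K\gamma\cong L(\lambda)$, and $L(\lambda)$ is not orthogonal.
\end{enumerate}
\end{prop}

\begin{proof}
Since $1\in\A$, the elements of $\A^\perp$ have trace zero. So the polarization of $Q$ on $(\A^\perp)^\circ$ is the trace form. This form is non-degenerate on $H^\circ$, so its radical on $(\A^\perp)^\circ$ is $(\A\cap\A^\perp)^\circ$. Now (i) follows from Lemma \ref{lem:compute}(ii).

Write $z=z^\circ+z^\bullet$. By Lemmas \ref{lem:invariant} and \ref{lem:compute}(i), the elements $z^\bullet$ and $gzg^{-1}-z$ lie in $\A\cap\A^\perp$. Thus $Q(z^\circ)=Q(z)=1$, and (ii) follows.

By Proposition \ref{prop:perp}, $W$ is the orthogonal complement of $\A^\circ\oplus Kz^\circ$ in $H^\circ$. So $W$ is the preimage of $\gamma^\perp$ in $(\A^\perp)^\circ$, and $W\cap W^\perp$ is the preimage of $K\gamma$. The quotient $W/(W\cap W^\perp)$ is a nonzero self-dual quotient of $V(\lambda)$, and hence it is $L(\lambda)$. Since $z^\circ\in W\cap W^\perp$, Lemma \ref{lem:criterion} shows that $L(\lambda)$ is not orthogonal.
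\end{proof}

\subsection{Fixed point spaces}

Since $G$ is connected, it acts on $M$ through $\SO(M)$. Call $g\in G$ \emph{even} if $\dim L(\lambda)^g$ is even. By Lemma \ref{lem:parity}, this holds if and only if $g$ fixes a vector of $M\setminus\gamma^\perp$. We describe unipotent elements by their Jordan block sizes on $V$.

\begin{lemma}\label{lem:cases}
A unipotent element $u\in G$ is even in each of the following cases.
\begin{enumerate}[\normalfont(i)]
\item Some of its block sizes add up to $6$.
\item It has a block of size $4$, or two blocks of size $2$.
\item It has type $(8,1)$.
\item All its block sizes are odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $u$ lies in the standard subgroup $\GL_6\times\GL_3$. This subgroup fixes the projection $y$ onto $U_{(4,0)}$. Let $X'$ be the upper left $6\times6$ block of $X$. The trace of $y(1+X)$ is $\sigma_1(1+X')\sigma_3(1+X')$, and
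\[
\sigma_3(1+X')=20+10\sigma_1(X')+4\sigma_2(X')+\sigma_3(X')=\sigma_3(X').
\]
Hence $y\in\A^\perp$. Using \eqref{eq:triple} and $\langle p_I,z\rangle=1$, we get $\langle y,z\rangle=\binom63+\binom64=1$. So $[y]\notin\gamma^\perp$.

(ii) We may assume that $u$ permutes $v_1,\ldots,v_4$ and preserves the span of the other basis vectors. Then $u$ fixes $[p_I]$ for $I=\{1,2,3,4\}$, and $[p_I]\notin\gamma^\perp$.

(iii) We may assume that $u$ is the permutation matrix of an $8$-cycle. All its orbits on the $126$ subsets of size $4$ have even length. Choose every second subset in each orbit, and let $y$ be the sum of the corresponding $63$ projections $p_I$. Then $y\in\A^\perp$ and $\langle y,z\rangle=1$. Moreover $uyu^{-1}+y=p\in\A\cap\A^\perp$, so $u$ fixes $[y]$.

(iv) For odd $k$, let $B$ be the $k\times k$ matrix with entry $1$ in position $(i,j)$ if $i+j=k+1$, or if $i+j=k+2$ and $i<j$, and with all other entries zero. Reversing the order of the rows makes both $B$ and $B^t$ upper unitriangular, and $B+B^t$ has rank $k-1$. So $(B^t)^{-1}B$ is a single unipotent Jordan block. Taking direct sums, we may assume that $u=(B^t)^{-1}B$ with $B\in G$.

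The module $L(\lambda)$ has a non-degenerate symmetric contravariant form, satisfying $(gv,w)=(v,g^tw)$. The bilinear form $(Bv,w)+(B^tv,w)$ is alternating, and its radical is $L(\lambda)^u$. So $L(\lambda)^u$ has even codimension. Since $\dim L(\lambda)$ is even, $u$ is even.
\end{proof}

The partitions of $9$ that do not satisfy (i) are
\[
(9),\quad(8,1),\quad(7,2),\quad(7,1,1),\quad(5,4),\quad(5,2,2),\quad(4,4,1).
\]
So Lemma \ref{lem:cases} covers every unipotent class except one.

\begin{lemma}\label{lem:seventwo}
A unipotent element of type $(7,2)$ is even.
\end{lemma}

\begin{proof}
Let $V'=\langle v_1,\ldots,v_7\rangle$. Write $u=u_0^{-1}(1+e_{89})$, where $u_0\in\GL(V')$ is a single Jordan block. Then $u_0$ has order $8$. Let $J_k$ be the indecomposable $\langle u_0\rangle$-module of dimension $k$, and put $\delta=u_0-1$.

For a subquotient $N$ of $H$, let $N[k]$ be the subspace on which the diagonal torus of $\GL(\langle v_8,v_9\rangle)$ acts with weight $k(\varepsilon_8-\varepsilon_9)$. It is a $\GL(V')$-module on which scalars act trivially. Let $N\{k\}$ be its summand linked to $0$ for $\GL(V')$. Both constructions are exact, and $H[k]=0$ for $k\ge3$. We claim that
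\begin{equation}\label{eq:kerim}
\ker\delta\subseteq\im\delta\quad\text{on }M\{1\}\text{ and on }M\{2\}.
\end{equation}

Write $\sim$ for isomorphism of $\langle u_0\rangle$-modules up to summands $J_8$. We use the standard decompositions $J_7\otimes J_k\sim J_{8-k}$ and $J_5\otimes J_5\sim J_1\oplus2J_4$, together with $\wedge^2J_7\cong J_5\oplus2J_8$ \cite[Theorem 2]{GL}. The module $D(V')$ is a summand of even dimension of $J_7\otimes\wedge^2J_7\sim J_3$, so it is free. By \eqref{eq:branch},
\begin{align*}
H[1]&\cong\End D(V')\oplus\Hom(V'^{\otimes2},\wedge^2V')\oplus\Hom(\wedge^2V',V'^{\otimes2})\oplus\End V'\\
&\sim2J_5\oplus J_1,\\
H[2]&\cong\End(\wedge^2V')\sim2J_4\oplus J_1.
\end{align*}

The spaces $\A[2]$ and $\A[-2]$ are spanned by $e_{89}^{(2)}$ and $e_{98}^{(2)}$. Each corresponds to the identity map of the $21$-dimensional space $\wedge^2V'$. Hence $H[2]=\A[2]\oplus\A^\perp[2]$ with $\A[2]\cong J_1$, and $M\{2\}$ is a summand of $\A^\perp[2]\sim2J_4$. This proves \eqref{eq:kerim} for $M\{2\}$.

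The element $e_{89}$ lies in the image of $\mathfrak{sl}_9$, and hence in $H^\bullet[1]$. Both $e_{89}$ and $e_{98}$ are fixed by $u_0$. Computing on $V\otimes\wedge^3V$ gives
\[
\langle e_{89},e_{98}\rangle=\tbinom93+9\tbinom72=1.
\]
So $H^\bullet[1]$ has a summand $J_1$. Therefore all Jordan blocks of $u_0$ on $P=H^\circ\{1\}$ have size $5$ or $8$.

Now $M\{1\}=P_1/P_2$ with $P_2\subseteq P_1\subseteq P$, where $P_2\subseteq\A\{1\}$ and $P/P_1$ is dual to a submodule of $\A\{-1\}$. The $\GL(V')$-modules $\A[\pm1]$ have degree at most $1$. By \eqref{eq:degone} we get $\delta P_2=0$ and $\delta P\subseteq P_1$. If $v\in P_1$ and $\delta v\in P_2$, then $\delta^2v=0$, and so $v\in\delta^2P\subseteq\delta P_1$. This completes the proof of \eqref{eq:kerim}.

The element $u_0$ has type $(7,1,1)$ on $V$. By Lemma \ref{lem:cases}(iv) it fixes some $w_0\in M\setminus\gamma^\perp$. Projecting, we may assume that $w_0\in M\{0\}$. The operators $e=e_{89}$ and $e^{(2)}$ on $M$ commute with $\GL(V')$, and $e^2=0$. By \eqref{eq:kerim} there is $w_1\in M\{1\}$ with $\delta w_1=ew_0$. Then
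\[
\delta(ew_1+e^{(2)}w_0)=e^2w_0=0,
\]
so there is $w_2\in M\{2\}$ with $\delta w_2=ew_1+e^{(2)}w_0$.

Put $w=w_0+w_1+w_2$. The group element $1+e_{89}$ acts on $M$ as $\sum_ke^{(k)}$, so it sends $w$ to $w+\delta w=u_0w$. Thus $u$ fixes $w$. Finally $\langle w,\gamma\rangle=\langle w_0,\gamma\rangle\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
The first claim is Proposition \ref{prop:M}(iii). Let $g=g_sg_u$ be the Jordan decomposition of $g$. By Lemmas \ref{lem:cases} and \ref{lem:seventwo}, $g_u$ fixes a vector outside $\gamma^\perp$. Its component in the $1$-eigenspace of $g_s$ is fixed by $g$ and has the same inner product with $\gamma$. So $g$ is even by Lemma \ref{lem:parity}.
\end{proof}

\section{Applications and further work}

\subsection{The number of non-orthogonal modules}

\begin{cor}\label{cor:count}
\begin{enumerate}[\normalfont(i)]
\item If $n+1=3\cdot2^j$ with $j\ge1$, then $\SL_n$ has at least $(n+1)/6$ nontrivial self-dual $2$-restricted irreducible modules that are not orthogonal.
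\item The set of $n$ for which Problem \ref{prob:sum} has a negative answer for $\SL_n$ has natural density one.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{thm:family} with $d=2^j$, $t=0$ and $0\le r<d/2$.

For (ii), suppose that the binary expansion of $n+1$ contains the string $110$, followed by at least one more digit. This holds for a set of $n$ of density one. Then $n+1\equiv3d+t\pmod{4d}$ for some power of two $d\ge4$ and some $0\le t<d/2\le d-2$. So Theorem \ref{thm:family} applies with $r=1$.
\end{proof}

\subsection{Finite special linear groups}

\begin{cor}
Let $q$ be a power of $2$. The modules in Theorems \ref{thm:family} and \ref{thm:nine} are irreducible and not orthogonal for $\SL_n(q)$.
\end{cor}

\begin{proof}
The highest weights $\lambda$ are $2$-restricted, so irreducibility follows from Steinberg's restriction theorem. Let $Q_\lambda$ be the invariant quadratic form on $V(\lambda)$. Its zeros in the maximal submodule form a submodule of codimension one there. Factoring this out gives a nonsplit extension
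\[
0\to K\to N\to L(\lambda)\to0,
\]
with $Q_\lambda$ defined on $N$ and nonzero on $K$.

Suppose that $\SL_n(q)$ preserves a nonzero quadratic form $Q'$ on $L(\lambda)$. After scaling, $Q'$ and $Q_\lambda$ have the same polarization on $N$. Then $Q_\lambda-Q'$ is the square of an $\SL_n(q)$-invariant linear form, which splits the extension over $\SL_n(q)$. This is impossible, because for restricted $\lambda$ the restriction map $\HH^1(\SL_n,L(\lambda))\to\HH^1(\SL_n(q),L(\lambda))$ is injective \cite[Theorem 7.4]{CPSK}.
\end{proof}

Let $L$ be the module of Theorem \ref{thm:nine}. If $g$ fixes $w\in M\setminus\gamma^\perp$, then $g$ preserves the restriction of $Q$ to $\{\gamma,w\}^\perp\cong L$, and its Dickson invariant there is zero. Thus $\SL_9(2)$ is an irreducible subgroup of $\Sp(L)$ that lies in no orthogonal group, although each of its elements lies in a conjugate of $\SO(L)$.

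\subsection{Open problems}

Theorem \ref{thm:nine} shows that the congruence condition in Theorem \ref{thm:family} is not necessary when $r\ge1$. It would be interesting to know the exact condition. All our examples, and their Frobenius twists, have degree a power of $2$. This suggests the following question.

\begin{prob}
Let $L(\lambda)$ be a nontrivial self-dual $\SL_n$-module that is not orthogonal, where $n\ge3$. Is the degree of $\lambda$ a power of $2$? If $\lambda$ is $2$-restricted, can it be a sum of more than two indecomposable self-dual weights?
\end{prob}

Our construction is specific to type $A$. We do not know the answers to Problems \ref{prob:sum} and \ref{prob:unip} for groups of types $B$, $C$, $D$ and $E$.

\end{document}
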